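# Bundling Public Goods in Large Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-excludable public good whose cost grows in proportion to the population cannot be financed voluntarily in a large economy. In a fixed population, linking many such goods restores approximate efficiency. We determine the boundary between these two results. For $n$ agents and $k$ goods with i.i.d. bounded values, the largest fraction of goods that an incentive compatible, individually rational and budget balanced mechanism can provide is $\exp(-\Theta(ne^{-kI}/\sqrt k))$. This holds for all $n$ and $k$, where $I$ is the Cramér rate of the value distribution at the per capita cost. Hence the threshold for efficiency is $(\ln n-\frac12\ln\ln n)/I+O(1)$ goods. For a fixed number $k\ge2$ of possibly correlated goods, we show that pure bundling is asymptotically revenue-optimal. Optimal revenue has order $\sqrt{n\ln n}$ for two goods and $n^{1-1/k}$ for three or more, and we compute the leading constants.

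**Keywords:** Public Goods, Bundling, Participation Constraints, Multidimensional Mechanism Design

## 1 Introduction

Two results in mechanism design give opposite assessments of voluntary collective action. The first is due to Mailath and Postlewaite (1990). If values for a public good are private and independent, and each agent may value it below the per capita cost, then the probability of provision vanishes as the population grows. This happens even when provision is almost surely efficient. The second is due to Jackson and Sonnenschein (2007) and Fang and Norman (2006). A fixed group that settles many independent decisions in one agreement can come arbitrarily close to efficiency while respecting participation constraints.

These results take limits in opposite orders. Neither says what happens when a large group negotiates over a long agenda. To our knowledge, the following question has remained open:

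> *How far can the bundling of public goods overcome free riding in a large population?*

Analyzing a particular bundling scheme is easy. The difficulty is to bound all mechanisms, because types are multidimensional and there is no general analogue of Myerson's formula. We divide the question into two parts.

**How Many Goods Must Be Linked?** Consider the rule that offers all goods as one package, splits the cost equally, and requires unanimous consent. A Chernoff bound shows that it succeeds with $O(\log n)$ goods. Theorem 1 shows that this rule is essentially optimal. For every $n$ and $k$, the logarithm of its provision rate is within a constant factor of that of the best Bayesian mechanism, even if the latter balances the budget only in expectation. This locates the threshold for efficiency to within an additive constant number of goods. The result requires no density and no regularity condition.

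**The Optimal Mechanism for a Fixed Number of Goods.** With one good, the revenue that can be collected has order $\sqrt n$, and this is the critical growth rate of the cost (Hellwig, 2003; Xi and Xie, 2021). Theorem 2 finds the optimal revenue, with its leading constant, for every fixed $k\ge2$. It is attained asymptotically by a dominant strategy mechanism that asks each agent only for her total value. Already with two goods, the gain over separate provision is an unbounded factor.

Both upper bounds study how far an agent's interim utility falls below her value for the average outcome. This shortfall is a concave function of her type, and its mean is close to her expected payment. Participation makes it small at low types. Its gradient measures the agent's influence on the outcome, which is limited because all $n$ agents share that outcome. Revenue is therefore governed by how fast a concave function with a small gradient can rise as one moves away from the low types.

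**Outline of the Paper.** Section 2 gives the model. Section 3 treats welfare with many goods, Section 4 treats revenue with a fixed number of goods, and Section 5 discusses the results. The proofs are in Appendices A–C.

### 1.1 Related Work

**One Public Good.** Güth and Hellwig (1986) and Rob (1989) derive optimal mechanisms that compare a sum of virtual values with a threshold. Rob (1989) and Mailath and Postlewaite (1990) prove impossibility in large populations. Hellwig (2003) and Xi and Xie (2021) identify the $\sqrt n$ scale. The latter also study threshold rules for sums of transformed values, and our mechanism in Section 4 has this form. The principle that few independent agents can be influential underlies this literature; see also Al-Najjar and Smorodinsky (2000). Lemma A.2 is a standard form of it.

**Linking Decisions.** Jackson and Sonnenschein (2007) and Fang and Norman (2006) obtain efficiency as the number of decisions grows. Closest to our setting, Bierbrauer and Winkelmann (2020) study the unanimity rule of Section 3. They show that its provision probability tends to one as the bundle grows, and give conditions for its optimality among anonymous mechanisms with ex post constraints. Our contribution is the converse for all Bayesian mechanisms, uniformly in $n$ and $k$. Fang and Norman (2010) solve a class of problems with *excludable* public goods and binary values. There the designer can also threaten an agent with exclusion.

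**Multidimensional Screening.** We use the convexity of indirect utility (Rochet, 1987) and integration along rays (Armstrong, 1996). Our averaging over types with equal total value is related to the sweeping of Rochet and Choné (1998) and to the conditions for pure bundling in Haghpanah and Hartline (2021). For a single buyer, pure bundling is suboptimal even with two uniformly distributed goods (Manelli and Vincent, 2006). Its optimality here comes from the size of the population.

## 2 Model

### 2.1 Valuations and Costs

There are $n$ agents and $k$ non-excludable public goods. Agent $i$ has a private type $t_i=(t_{i1},\dots,t_{ik})\in[0,1]^k$. Types are drawn independently from a commonly known distribution $G$, whose support is the type space. We write $\mathbf t$ for the type profile, $v$ for a generic type, and $S(v)=\sum_jv_j$ for its total value.

If good $j$ is provided with probability $x_j$ and agent $i$ pays $p_i$, her utility is $t_i\cdot x-p_i$. Each good costs $nc$, so $c$ is the per capita cost. We consider two settings.

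**Setting 1: Many Independent Goods.** Here $G=F^{\otimes k}$ for a distribution $F$ on $[0,1]$ with mean $\mu$, and
$$\min\operatorname{supp}F<c<\mu .$$
The pair $(F,c)$ is fixed, while $n,k\ge1$ are arbitrary.

**Setting 2: A Fixed Number of Correlated Goods.** Here $k\ge2$ is fixed and $n\to\infty$. The distribution $G$ has a density $f$ on $[0,1]^k$ that is bounded, bounded away from zero, and continuous at the origin. We write $f_0=f(0)$. The cost $c=c_n$ may depend on $n$.

**Discussion of the assumptions.** In Setting 1, the inequality $c<\mu$ makes provision efficient in a large population. The other inequality creates the free rider problem, since without it everyone would accept an equal share of the cost. Setting 2 allows asymmetry and correlation across goods and imposes no hazard rate condition.

### 2.2 Mechanism Design Setup

By the revelation principle, we consider direct mechanisms. These consist of a measurable provision rule $x(\mathbf t)\in[0,1]^k$ and integrable payments $p_i(\mathbf t)$. The interim provision, payment and utility of agent $i$ are
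$$y_i(v)=\mathbb E[x(v,\mathbf t_{-i})],\qquad q_i(v)=\mathbb E[p_i(v,\mathbf t_{-i})],\qquad u_i(v)=v\cdot y_i(v)-q_i(v).$$

**Definition 1 (Bayesian Incentive Compatibility).** A mechanism is *BIC* if $u_i(v)\ge v\cdot y_i(w)-q_i(w)$ for all agents $i$ and types $v,w$.

**Definition 2 (Interim Individual Rationality).** A mechanism is *IR* if $u_i(v)\ge0$ for all $i$ and $v$.

The *revenue* and the *provision rate* of a mechanism are
$$\mathrm{Rev}=\sum_i\mathbb E[p_i(\mathbf t)],\qquad r=\mathbb E[\bar x(\mathbf t)],\qquad\text{where }\bar x=\frac1k\sum_jx_j .$$

**Definition 3 (Feasibility).** A mechanism is *feasible* if it is BIC and IR and covers its expected cost, that is, $\mathrm{Rev}\ge nkc\,r$.

Let $r^*(n,k)$ be the supremum of $r$ over feasible mechanisms. Let $\mathrm{Rev}^*_n$ be the supremum of revenue over BIC and IR mechanisms. The mechanisms we construct satisfy stronger requirements: truthful reporting is a dominant strategy, and utility is nonnegative at every profile (*ex post IR*).

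## 3 Social Welfare Maximization

This section concerns Setting 1. For $V\sim F$, define
$$M(\lambda)=\mathbb E\,e^{-\lambda(V-c)},\qquad I=-\ln\min_{\lambda>0}M(\lambda),\qquad \delta_k=\frac{e^{-kI}}{\sqrt k}.$$
The minimum exists and $0<I<\infty$, because $M'(0)<0$ and $M(\lambda)\to\infty$ as $\lambda\to\infty$. Up to constant factors, $\delta_k$ is the probability that an agent values the whole package below her share of its cost.

The *unanimity rule* provides all goods, and charges each agent $ck$, if $S(t_i)\ge ck$ for every $i$. Otherwise it provides nothing and charges nothing. It is truthful in dominant strategies, ex post IR, and exactly budget balanced at every profile. Denote its provision rate by $r^{\mathrm{un}}(n,k)$.

**Theorem 1 (Optimal Provision Rate, Setting 1).** *There is a constant $C$, depending only on $(F,c)$, such that for all $n,k\ge1$,*
$$\exp(-Cn\delta_k)\;\le\;r^{\mathrm{un}}(n,k)\;\le\;r^*(n,k)\;\le\;\exp(-n\delta_k/C).$$

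The proof is in Appendix B. The quantity $n\delta_k$ is of the order of the expected number of agents who would veto the package. Lotteries, partial packages and type-dependent payments cannot do more than reduce the effective number of these agents by a constant factor. The theorem is also informative near efficiency: when $n\delta_k\le1$, it gives $1-r^*=\Theta(n\delta_k)$.

The *welfare* of a provision rule is $\mathbb E\big[\sum_jx_j(\mathbf t)\sum_i(t_{ij}-c)\big]$. Let $\mathrm{FB}(n,k)$ be its maximum over all rules, and let $\mathrm{SB}(n,k)$ be its supremum over feasible mechanisms.

**Corollary 1 (Threshold for Efficiency).** *Let $n\to\infty$ and $k=k(n)$, and put*
$$k_n^*=\frac{\ln n-\frac12\ln\ln n}{I}.$$
*Then $\mathrm{SB}/\mathrm{FB}\to1$ if and only if $k-k_n^*\to+\infty$, and $\mathrm{SB}/\mathrm{FB}\to0$ if and only if $k-k^*_n\to-\infty$.*

**Example 1.** If $F$ is uniform on $[0,1]$ and $c=1/4$, then $I\approx0.409$. In a large economy, a tenfold increase in population moves the threshold by about $5.6$ goods.

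## 4 Revenue Maximization

We now turn to Setting 2. Let
$$\alpha=\frac k{k-1},\qquad a=\frac1k\Big(\frac{k!}{f_0}\Big)^{1/k},\qquad
b_n=\begin{cases}a\sqrt{\tfrac12n\ln n},&k=2,\\[2pt] a\big(|\Gamma(1-\alpha)|\,n\big)^{1-1/k},&k\ge3.\end{cases}$$
Give an agent with total value $s$ the *objection weight*
$$\psi(s)=\frac{(k-1)!}{f_0}\big(s^{1-k}-s\big)_+,\qquad \psi(0)=\infty .$$
This function is nonincreasing, and its mean $\bar\psi=\mathbb E\,\psi(S(v))$ is finite. Put
$$T_n=\sum_{i=1}^n\big(\bar\psi-\psi(S(t_i))\big).$$

For $z\in\mathbb R$, the *bundling mechanism* $B_z$ provides all goods if $T_n\ge zb_n$, and none otherwise. If the goods are provided, each agent pays the smallest total value she could have reported without preventing provision. Otherwise nobody pays. This is a monotone rule with threshold payments, so it is truthful in dominant strategies and ex post IR.

**Theorem 2 (Optimal Revenue, Setting 2).** *As $n\to\infty$,*
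$$\mathrm{Rev}^*_n\;\sim\;\mathrm{Rev}(B_0)\;\sim\;\frac{b_n}{\Gamma(1-1/k)} .$$
*In particular, $\mathrm{Rev}_n^*\sim\sqrt{n\ln n/(4\pi f_0)}$ for two goods.*

The proof is in Appendix C. An agent's payment is disciplined by the possibility of posing as a type near the origin. Such types become rarer as the number of goods grows, so they can be given more power to block provision. Their weights have infinite variance for every $k\ge2$, which is why revenue exceeds the $\sqrt n$ scale.

The same argument determines the best provision rate at the critical scale of costs. Let $Z$ have the stable law with $\mathbb E\,e^{\theta Z}=e^{\theta^\alpha}$ for $\theta\ge0$. It has mean zero and a positive density on $\mathbb R$, and it is normal when $k=2$ (Zolotarev, 1986). For each $\kappa\in(0,\infty)$ there is thus a unique $z_\kappa$ with $\mathbb E[Z\mid Z\ge z_\kappa]=\kappa$.

**Corollary 2 (Critical Costs).** *Suppose that $nkc_n/b_n\to\kappa\in[0,\infty]$. Then $r^*(n,k)$ tends to $1$ if $\kappa=0$, to $\mathbb P(Z\ge z_\kappa)$ if $0<\kappa<\infty$, and to $0$ if $\kappa=\infty$.*

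## 5 Discussion of Results

**Summary of Results.** The table gives the order of the largest total cost that can be financed with a nonvanishing provision rate.

| Number of goods | Cost that can be financed | Source |
|---|---|---|
| $1$ | $\sqrt n$ | Hellwig (2003); Xi and Xie (2021) |
| $2$ | $\sqrt{n\ln n}$ | Corollary 2 |
| fixed $k\ge3$ | $n^{1-1/k}$ | Corollary 2 |
| $k\ge k_n^*-O(1)$ | the full cost $nkc$ | Theorem 1 |

**The Role of the Distribution.** With a fixed number of goods, the leading term of revenue depends on $G$ only through its density at the lowest type. With many independent goods, the threshold depends on $(F,c)$, up to an additive constant, only through $I$. In both cases it is the lower tail of the total value that matters.

**Unanimity versus Weighted Objections.** In Setting 2, unanimity at price $s$ earns $ns\,\mathbb P(S\ge s)^n$. Its best revenue is therefore asymptotic to $(k!/(ekf_0))^{1/k}n^{1-1/k}$. This is about $87\%$ of the optimum for three goods, and a vanishing fraction for two.

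**Limitations.** Theorem 1 does not identify the constant in the exponent, so it does not give the limiting provision rate inside the bounded window around $k_n^*$. Theorem 2 is a first-order statement and does not assert optimality for finite $n$. Both results assume that agents are independent and identically distributed.

## Appendix A. Consequences of Incentive Compatibility and Individual Rationality

Relabeling the agents uniformly at random preserves BIC, IR, revenue and $\mathbb E[x]$. We therefore assume that all agents have the same interim functions $y,q,u$. Define
$$m=\mathbb E[x(\mathbf t)],\qquad d(v)=m\cdot v-u(v),\qquad g(v)=m-y(v).$$
The function $d$ is the shortfall described in the introduction. Note that $\mathbb E\,g=0$ and $|g_j|\le1$.

**Lemma A.1.** *In a BIC and IR mechanism, for all types $v,w$,*
$$d(w)\le d(v)+g(v)\cdot(w-v),\qquad d(v)\le m\cdot v,\qquad q(v)=d(v)-v\cdot g(v).$$

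*Proof.* BIC says that $u(w)\ge u(v)+y(v)\cdot(w-v)$, which is the first claim. The second is IR. The third follows from $q(v)=v\cdot y(v)-u(v)$. ∎

**Lemma A.2 (Limited Influence).** *For each good $j$:*

1. *For every integrable function $\xi$ of a type, $n\,\mathbb E[g_j\xi]=\mathbb E\big[x_j\sum_i(\mathbb E\xi-\xi(t_i))\big]$.*
2. *$\mathbb E\,g_j^2\le1/(4n)$.*
3. *If $m_j>0$ and $\ell=\frac1n\ln(1/m_j)$, then*
$$\mathbb E|g_j|\le m_j\sqrt{2\ell},\qquad \mathbb E\big[\min\{1,|g_j|/m_j\}^2\big]\le4\ell .$$

*Proof.* Part 1 follows by conditioning the $i$th summand on $t_i$. Taking $\xi=g_j$, and using Cauchy–Schwarz and $\operatorname{Var}x_j\le\frac14$, gives $n\mathbb Eg_j^2\le\frac12(n\mathbb Eg_j^2)^{1/2}$. This is part 2.

For part 3, consider the law with density $x_j/m_j$ with respect to $G^{\otimes n}$. Its relative entropy is at most $\ln(1/m_j)$, since $x_j\le1$. Each of its $n$ marginals has density $\zeta=y_j/m_j=1-g_j/m_j$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Hence
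$$\mathbb E[\zeta\ln\zeta-\zeta+1]\le\ell .$$
Pinsker's inequality gives $\mathbb E|\zeta-1|\le\sqrt{2\ell}$.

The function $s\ln s-s+1$ vanishes, with its derivative, at $s=1$. It has second derivative at least $\frac12$ on $(0,2]$ and increases beyond $1$. It is therefore at least $\frac14\min\{1,|s-1|\}^2$, which gives the last bound. ∎

## Appendix B. Welfare Maximization

In this appendix $C_1,C_2,\dots$ are positive constants depending only on $(F,c)$. Let $\lambda>0$ minimize $M$, and put $\beta=1-M(\lambda/2)^2/M(\lambda)$. Since $F$ is not a point mass, $0<\beta<1$. Fix $\eta\in(0,1]$ with $F([0,c-\eta])>0$, and define the set of low types
$$A=\{v:S(v)\le ck-\eta\}.$$

For $v\sim F^{\otimes k}$ and $\rho\in[0,1]$, form $v^\rho$ by treating each coordinate independently: keep it with probability $\rho$, and otherwise redraw it from $F$. Form $v^{(j)}$ by redrawing only coordinate $j$.

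### B.1 Tail Estimates

The proof of the next lemma uses exponential tilting, as in Bahadur and Ranga Rao (1960).

**Lemma B.1.** *For all $k\ge1$ and $\rho\in[0,1]$,*
$$\mathbb P\big(S(v)\le ck,\ S(v^\rho)\le ck\big)\le C_1\delta_k\,e^{-\beta(1-\rho)k},\qquad \mathbb P(A)\ge\delta_k/C_2 .$$

*Proof.* The variables $W_j=(v_j+v_j^\rho)/2-c$ are i.i.d., lie in $[-1,1]$, and have variance at least $\frac12\operatorname{Var}V$. Let $W=\sum_jW_j$. We have
$$M_\rho:=\mathbb E\,e^{-\lambda W_1}=\rho M(\lambda)+(1-\rho)M(\lambda/2)^2=e^{-I}\big(1-\beta(1-\rho)\big)\le1 .$$
Let $Q$ be the law with density $e^{-\lambda W}/M_\rho^k$. Under $Q$ the $W_j$ remain i.i.d. The density of each is at least $e^{-\lambda}$ relative to its original law, so its variance $s^2$ is at least $\frac12e^{-\lambda}\operatorname{Var}V$.

By the Berry–Esseen theorem, the distribution function of $W$ under $Q$ is uniformly within $2/(s\sqrt k)$ of the normal distribution function with the same mean and variance. Every interval of length one thus has $Q$-probability at most $5/(s\sqrt k)$. Summing over the intervals $(-l-1,-l]$,
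$$\mathbb P(W\le0)=M_\rho^k\,\mathbb E_Q\big[e^{\lambda W};\,W\le0\big]\le M_\rho^k\,\frac5{s\sqrt k}\sum_{l\ge0}e^{-\lambda l}.$$
The event in the first claim implies $W\le0$, so that claim follows.

For the second claim take $\rho=1$, so that $W=S(v)-ck$. Now $\mathbb E_QW=0$, because $M'(\lambda)=0$. The standard normal density exceeds $0.24$ on $[-1,0]$. Hence, if $s\sqrt k\ge26$,
$$Q(-\eta-25<W\le-\eta)\ge\frac{25\cdot0.24-4}{s\sqrt k}=\frac2{s\sqrt k}.$$
Undoing the tilt gives $\mathbb P(A)\ge2e^{-26\lambda}\delta_k/s$. For the finitely many remaining values of $k$, we have $\mathbb P(A)>0$ by the choice of $\eta$. ∎

### B.2 Functions That Equal One on the Low Types

For a bounded function $h$ of a type, let
$$\mathcal E(h)=\frac12\sum_j\mathbb E\big(h(v)-h(v^{(j)})\big)^2 .$$

**Lemma B.2.** *If $h=1$ on $A$, then $(1-\mathbb Eh)^2\le C_3\,\mathcal E(h)/(k\delta_k)$.*

The Efron–Stein inequality alone would give this bound without the factor $k$. That factor is needed to match the unanimity rule.

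*Proof.* We use the Hoeffding decomposition on a product space (Efron and Stein, 1981; O'Donnell, 2014, Chapter 8). The space $L^2(F^{\otimes k})$ is an orthogonal sum of subspaces indexed by $J\subseteq\{1,\dots,k\}$. The components $h_J$ of a function satisfy $h_\emptyset=\mathbb Eh$ and
$$\mathcal E(h)=\sum_J|J|\,\|h_J\|_2^2,\qquad \mathbb E[h(v)h(v^\rho)]=\sum_J\rho^{|J|}\|h_J\|_2^2 .$$

Let $\chi$ be the indicator of $A$. For $J\ne\emptyset$ we have $1/|J|\le2\int_0^1\rho^{|J|}d\rho$. Lemma B.1 then gives
$$\sum_{J\ne\emptyset}\frac{\|\chi_J\|_2^2}{|J|}\le2\int_0^1\mathbb P(v\in A,\ v^\rho\in A)\,d\rho\le\frac{2C_1\delta_k}{\beta k}.$$
By Cauchy–Schwarz,
$$\mathbb P(A)^2(1-\mathbb Eh)^2=\operatorname{Cov}(\chi,h)^2=\Big(\sum_{J\ne\emptyset}\langle\chi_J,h_J\rangle\Big)^2\le\frac{2C_1\delta_k}{\beta k}\,\mathcal E(h).$$
Now use $\mathbb P(A)\ge\delta_k/C_2$. ∎

### B.3 Proof of Theorem 1

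**The unanimity rule.** Let $\varepsilon=\mathbb P(S(v)<ck)$. Markov's inequality gives $\varepsilon\le e^{-kI}\le e^{-I}$, and Lemma B.1 with $\rho=1$ gives $\varepsilon\le C_1\delta_k$. Therefore
$$r^{\mathrm{un}}=(1-\varepsilon)^n\ge\exp\Big(-\frac{n\varepsilon}{1-\varepsilon}\Big)\ge\exp\Big(-\frac{C_1n\delta_k}{1-e^{-I}}\Big).$$
The rule is feasible, so $r^{\mathrm{un}}\le r^*$.

**Setup for the upper bound.** Take a feasible mechanism with provision rate $r>0$. Since the goods are i.i.d., relabeling them uniformly at random preserves feasibility and $r$. We may thus assume that $m_j=r$ for all $j$. Put $\ell=\frac1n\ln(1/r)$ and
$$h(v)=\min\Big\{1,\ \frac{(rck-d(v))_+}{r\eta}\Big\}.$$
On $A$, Lemma A.1 gives $d(v)\le rS(v)\le rck-r\eta$, so $h=1$ there. Applying the first inequality of that lemma in both directions gives
$$|d(v)-d(v^{(j)})|\le\max\{|g_j(v)|,\ |g_j(v^{(j)})|\}.\tag{1}$$

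**The mean of $h$.** Feasibility requires $\mathbb Eq\ge rck$. By Lemmas A.1 and A.2,
$$\mathbb Ed=\mathbb Eq+\mathbb E[v\cdot g]\ge rck-kr\sqrt{2\ell}.$$
Compare $v$ with an independent copy, replacing one coordinate at a time. By (1),
$$\mathbb E|d-\mathbb Ed|\le\sum_j\mathbb E|d(v)-d(v^{(j)})|\le2kr\sqrt{2\ell}.$$
Together these give $\mathbb E(rck-d)_+\le3kr\sqrt{2\ell}$, so
$$\mathbb Eh\le3k\sqrt{2\ell}/\eta.\tag{2}$$

**The variation of $h$.** Since $\eta\le1$, we have $|h(v)-h(w)|\le\eta^{-1}\min\{1,|d(v)-d(w)|/r\}$. By (1) and Lemma A.2,
$$\mathcal E(h)\le\eta^{-2}\sum_j\mathbb E\big[\min\{1,|g_j|/r\}^2\big]\le4k\ell/\eta^2.\tag{3}$$

**Conclusion.** Insert (2) and (3) into Lemma B.2:
$$1=\mathbb Eh+(1-\mathbb Eh)\le\frac{3k\sqrt{2\delta_k}+2\sqrt{C_3}}{\eta}\,\sqrt{\frac\ell{\delta_k}} .$$
The sequence $k\sqrt{\delta_k}$ is bounded. Hence $\ell\ge\delta_k/C_4$, that is, $r\le\exp(-n\delta_k/C_4)$. ∎

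### B.4 Proof of Corollary 1

The welfare of a rule with provision rate $r$ is
$$nk(\mu-c)r+\sum_j\operatorname{Cov}\Big(x_j,\sum_it_{ij}\Big).$$
Each covariance is at most $\sqrt n/4$ in absolute value. Hence $\mathrm{SB}/\mathrm{FB}=r^*(n,k)+O(n^{-1/2})$, uniformly in $k$.

By Theorem 1, $r^*\to1$ exactly when $n\delta_k\to0$, and $r^*\to0$ exactly when $n\delta_k\to\infty$. The function $\ln(n\delta_k)=\ln n-kI-\frac12\ln k$ has slope in $[-I-\frac12,-I]$ for real $k\ge1$. Its value at $k_n^*$ tends to $\frac12\ln I$. Both claims follow. ∎

## Appendix C. Revenue Maximization

In this appendix, constants and error terms depend only on $k$ and $f$. In particular, they are uniform over mechanisms.

### C.1 A Virtual Surplus Bound

Define the integrable function $Y(v)=\psi(S(v))\,f_0/f(v)$, and let $\widetilde T_n=\sum_i(\mathbb EY-Y(t_i))$.

**Lemma C.1.** *Every BIC and IR mechanism satisfies*
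$$\mathrm{Rev}\le\mathbb E[\bar x\,\widetilde T_n]+O(\sqrt n).$$
*If $x_1=\dots=x_k$ and $u(0)=0$, then $\mathrm{Rev}=\mathbb E[\bar x\,\widetilde T_n]+O(\sqrt n)$.*

*Proof.* By Lemma A.1, $d$ is concave and Lipschitz on the cube, with supergradient $g$. Thus $\nabla d=g$ almost everywhere. By Lemma A.2, $\mathbb E\|g\|_2^2\le k/(4n)$. In particular, $\mathbb E[v\cdot g]=O(n^{-1/2})$.

*Changing the measure.* Let $U$ be uniform on the simplex $\Delta=\{w\ge0:S(w)\le1\}$. Let $d_0$ be the Lebesgue mean of $d$ on the cube. The Poincaré inequality on the cube gives
$$\int_{[0,1]^k}(d-d_0)^2\le\int_{[0,1]^k}\|g\|_2^2\le\frac k{4n\inf f}.$$
Both $v$ and $U$ have bounded densities, so $\mathbb Ed(v)$ and $\mathbb Ed(U)$ are within $O(n^{-1/2})$ of $d_0$. Therefore
$$\mathrm{Rev}=n\,\mathbb E[d(v)-v\cdot g(v)]=n\,\mathbb Ed(U)+O(\sqrt n).\tag{4}$$

*Integrating along rays.* For every $w$, we have $d(w)-d(0)=\int_0^1w\cdot g(\tau w)\,d\tau$. Average over $\Delta$, whose volume is $1/k!$, and change variables from $w$ to $\tau w$:
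$$\begin{aligned}\mathbb Ed(U)-d(0)&=k!\int_\Delta w\cdot g(w)\int_{S(w)}^1\tau^{-k-1}\,d\tau\,dw\\&=(k-1)!\int_\Delta\big(S(w)^{-k}-1\big)\,w\cdot g(w)\,dw .\end{aligned}\tag{5}$$

*Averaging over slices.* Fix $s\in(0,1]$. Let $w_s=(s/k,\dots,s/k)$ be the centroid of the slice $\{w\ge0:S(w)=s\}$. Adding the supergradient inequalities at $w$ and $w_s$ gives
$$(w-w_s)\cdot g(w)\le(w-w_s)\cdot g(w_s).$$
The right side averages to zero over the slice. Thus the slice average of $w\cdot g(w)$ is at most that of $w_s\cdot g(w)=s\,\bar g(w)$, where $\bar g=\frac1k\sum_jg_j$. Since $d(0)=-u(0)\le0$, equation (5) yields
$$\mathbb Ed(U)\le(k-1)!\int_\Delta\big(S(w)^{1-k}-S(w)\big)\,\bar g(w)\,dw=\mathbb E[\bar gY].\tag{6}$$

By part 1 of Lemma A.2, $n\,\mathbb E[\bar gY]=\mathbb E[\bar x\widetilde T_n]$. With (4), this proves the inequality. If all the $x_j$ coincide, then $w\cdot g(w)=S(w)\bar g(w)$ pointwise. If also $u(0)=0$, then (6) is an equality. ∎

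### C.2 The Limit of the Objection Weights

**Lemma C.2.** *As $n\to\infty$:*

1. *$T_n/b_n$ converges in distribution to $Z$, and $\mathbb E(T_n/b_n-z)_+\to\mathbb E(Z-z)_+$ for every $z$.*
2. *$\mathbb E|\widetilde T_n-T_n|=o(b_n)$.*

*Moreover, $\mathbb EZ_+=1/\Gamma(1/\alpha)$.*

*Proof.* Write $\Psi=\psi(S(v))$. As $s\to0$, we have $\mathbb P(S(v)\le s)\sim f_0s^k/k!$ and $\psi(s)\sim(k-1)!\,s^{1-k}/f_0$. Hence
$$\mathbb P(\Psi>\tau)\sim(a/\tau)^\alpha\qquad(\tau\to\infty).$$
For $\theta>0$ put
$$R(\theta)=\mathbb E[e^{-\theta\Psi}-1+\theta\Psi]=\theta\int_0^\infty(1-e^{-\theta\tau})\,\mathbb P(\Psi>\tau)\,d\tau .$$
If $k\ge3$, then $1<\alpha<2$. Dominated convergence gives, as $\theta\to0$,
$$R(\theta)\sim(a\theta)^\alpha\int_0^\infty(1-e^{-s})s^{-\alpha}\,ds=|\Gamma(1-\alpha)|\,(a\theta)^\alpha .$$
If $k=2$, the ranges $\tau\le1$ and $\tau\ge1/\theta$ contribute $O(\theta^2)$. Expanding the exponential between them gives $R(\theta)\sim a^2\theta^2\ln(1/\theta)$.

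In both cases $n/b_n^2\to0$. So for each fixed $\theta>0$,
$$\ln\mathbb E\,e^{\theta T_n/b_n}=nR(\theta/b_n)+O(n/b_n^2)\longrightarrow\theta^\alpha .$$
If moment generating functions converge on an open interval to that of a random variable, then the distributions converge (Mukherjea, Rao and Suen, 2006). The bounded exponential moments also make the positive parts uniformly integrable. This proves part 1. Since $\mathbb ET_n=0$, it follows that $\mathbb E|T_n|=O(b_n)$.

For part 2, fix $\varepsilon>0$. The density $f$ is continuous at the origin and bounded below, and $\psi$ is bounded away from the origin. So there is a constant $K_\varepsilon$ with $|Y-\Psi|\le\varepsilon\Psi+K_\varepsilon$ almost surely. Let $\sigma_i$ be independent uniform signs. The symmetrization and contraction inequalities (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.4) give
$$\begin{aligned}\mathbb E|\widetilde T_n-T_n|&\le2\,\mathbb E\Big|\sum_i\sigma_i\big(\varepsilon\psi(S(t_i))+K_\varepsilon\big)\Big|\\&\le4\varepsilon\,\mathbb E|T_n|+2(\varepsilon\bar\psi+K_\varepsilon)\sqrt n .\end{aligned}$$
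Divide by $b_n$, let $n\to\infty$, and then let $\varepsilon\to0$.

Finally, for $\tau>0$ the characteristic function of $Z$ is $\exp(-\omega\tau^\alpha)$, where $\omega=e^{-\mathrm i\pi(1-\alpha/2)}$. Therefore
$$\mathbb E|Z|=\frac2\pi\operatorname{Re}\int_0^\infty\frac{1-e^{-\omega\tau^\alpha}}{\tau^2}\,d\tau=\frac2\pi\,\Gamma(1-1/\alpha)\operatorname{Re}\omega^{1/\alpha}.$$
We have $\operatorname{Re}\omega^{1/\alpha}=\sin(\pi/\alpha)$, so the reflection formula gives $\mathbb E|Z|=2/\Gamma(1/\alpha)$. As $\mathbb EZ=0$, the last claim follows. ∎

### C.3 Proofs of Theorem 2 and Corollary 2

For every $z$, we have $\bar x\,T_n/b_n\le(T_n/b_n-z)_++z\bar x$. By Lemmas C.1 and C.2, for fixed $z$ every BIC and IR mechanism with provision rate $r$ satisfies
$$\mathrm{Rev}/b_n\le\mathbb E(Z-z)_++zr+o(1).\tag{7}$$
The mechanism $B_z$ treats all goods alike and has $u(0)=0$. The same lemmas therefore give
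$$r(B_z)\to\mathbb P(Z\ge z),\qquad \mathrm{Rev}(B_z)/b_n\to\mathbb E[Z;\,Z\ge z].\tag{8}$$

**Theorem 2.** Take $z=0$ in (7) and (8), and use $\mathbb EZ_+=1/\Gamma(1-1/k)$. ∎

**Corollary 2.** If $\kappa=\infty$, feasibility and Theorem 2 give $r^*\le\mathrm{Rev}_n^*/(nkc_n)\to0$.

If $\kappa<\infty$, then by (8) the mechanism $B_z$ is feasible for large $n$ whenever $\mathbb E[Z\mid Z\ge z]>\kappa$. For $\kappa=0$ this holds for every $z$, and letting $z\to-\infty$ gives $r^*\to1$. For $0<\kappa<\infty$ it holds for every $z>z_\kappa$, so $\liminf r^*\ge\mathbb P(Z\ge z_\kappa)$.

For the converse in this last case, apply (7) with $z=z_\kappa$ to a feasible mechanism:
$$(\kappa-z_\kappa)\,r\le\mathbb E(Z-z_\kappa)_++o(1)=(\kappa-z_\kappa)\,\mathbb P(Z\ge z_\kappa)+o(1).$$
Since $\kappa>z_\kappa$, we obtain $\limsup r^*\le\mathbb P(Z\ge z_\kappa)$. ∎
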